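\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\allowdisplaybreaks

\begin{document}
\title{Degrees of Freedom of the Broadcast Channel with Delayed CSIT and Fewer Transmit than Receive Antennas}
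\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stale channel state information at the transmitter (delayed CSIT) increases the degrees of freedom of a broadcast channel. For identical receivers, the gain is known when the transmitter has as many antennas as all receivers together. With fewer transmit antennas, the known outer bound has been met only in trivial cases, for two users, and for some three-user channels. This paper studies the channel with $M$ transmit antennas and $K$ receivers of $N$ antennas each. We determine its degrees of freedom region for every $K$ when $M\geq (K-1)N$. In particular, $K-1$ antennas serving $K$ single-antenna users provide exactly $K/(1+\frac12+\cdots+\frac1{K-1}+\frac1{K-1})$ degrees of freedom. The result also closes the open range $2N<M<3N$ of the three-user channel, where the sum degrees of freedom are $6MN/(3M+2N)$. The scheme combines retrospective interference alignment with signals that have a separate decomposition for each group of receivers, so that one observation is reused by many groups. For single-antenna users we also show that linear schemes stay a fixed distance from the outer bound when $2\leq M\leq K-2$. Thus they attain it if and only if $M=1$ or $M\geq K-1$.
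\end{abstract}

\begin{IEEEkeywords}
Broadcast channel, Degrees of freedom, Delayed CSIT, Linear coding, Retrospective interference alignment.
\end{IEEEkeywords}

\section{Introduction}

In a fast-fading downlink, the channel may have changed by the time its state is reported to the transmitter. Such a report says nothing about the present channel, but it tells the transmitter what each receiver has overheard. How much this is worth depends on the number of transmit antennas, and the case in which receive antennas outnumber transmit antennas is not well understood.

We first recall what is known. Consider $M$ transmit antennas and $K$ users with $N$ antennas each. For $N=1$ and $M\geq K$, Maddah-Ali and Tse~\cite{MAT} showed that delayed CSIT yields $K/(1+\frac12+\cdots+\frac1K)$ degrees of freedom. Their outer bound, obtained by enhancing the channel to a physically degraded one, holds for every $M$. For $1<M<K$ their general scheme falls short of it. They closed the gap for $(M,K)=(2,3)$ with a special construction and left the other cases open.

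Vaze and Varanasi~\cite{VV} extended the outer bound to multiple-antenna receivers. They proved it tight for two users, and for three users when $M\leq 2N$. Abdoli \emph{et al.}~\cite{AGK_BC} studied three users for all $M$ and $N$, with a gap remaining in the range $2N<M<3N$. Further three-user inner bounds were given by Zhang and Wang~\cite{ZW}. To our knowledge that range has stayed open, and the sum degrees of freedom have not been determined for any channel with $K\geq4$ and $N<M<KN$.

Delayed CSIT has also been investigated with distributed transmitters~\cite{MJS,AGK_IC}. There, Lashgari \emph{et al.}~\cite{LAS} and Kao and Avestimehr~\cite{KA} obtained converses for linear schemes by isolating the time slots whose transmit signal a receiver can already reconstruct.

Fadel and Nosratinia~\cite{FN} merged retrospective alignment with product superposition~\cite{LN} in a broadcast channel with unequal coherence times, assuming at least as many transmit antennas as users. In their schemes, different receivers read one signal in different ways. A symbol that is data for one receiver is absorbed by another into its equivalent channel, so the same slot serves both without contamination.

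Our scheme for the problem of too few transmit antennas has a similar feature, with sums in the place of products. We construct symbols that can be written, for \emph{every} group of $r$ users in a given set, as a sum of $r$ terms, one wanted by each member of the group. Each group absorbs the contribution of the other users into equivalent coefficients and sees a transmission meant for it alone. The pattern of decompositions is that of additive secret sharing for a threshold structure~\cite{BL}, although no secrecy is involved. As in computation broadcast~\cite{SJ}, the intermediate demands of the users are dependent linear functions of the data. For $r=1$ our construction reduces to the higher-order symbols of~\cite{MAT}, and our first phase extends the two-user superposition used there for $(M,K)=(2,3)$.

The results are the following. Section~\ref{sec:ach} gives an inner bound for all $M$, $N$ and $K$, beginning with three users. Section~\ref{sec:region} shows that it meets the outer bound whenever $M\geq(K-1)N$ or $K\leq3$. This characterizes the entire degrees of freedom region in these cases, with no restriction on the codes. Section~\ref{sec:linear} proves that for $N=1$ and $2\leq M\leq K-2$, no sequence of linear schemes approaches the outer bound. The exact degrees of freedom for $K\geq4$ and $N<M<(K-1)N$ are not determined here.

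\begin{table}
\caption{Notation}
\centering
\begin{tabular}{ll}
\hline
$K$, $[K]$ & number of users, the set $\{1,\ldots,K\}$\\
$M$, $N$ & antennas at the transmitter, at each user\\
$\mH_k$, $\vh_a$ & channel matrix of user $k$, channel row of receive antenna $a$\\
$\vx$, $\vy_k$ & transmit signal, received signal of user $k$\\
$\rho$ & signal-to-noise ratio\\
$d_k$, $\cD$ & degrees of freedom of user $k$, degrees of freedom region\\
$J$, $G$ & a set of $j$ users, a group of $r$ users within it\\
\hline
\end{tabular}
\end{table}

\section{System Model}
\label{sec:model}

User $k\in[K]$ observes, in time slot $t$,
\begin{equation}
\vy_k(t)=\mH_k(t)\vx(t)+\mathbf n_k(t),
\label{eq:model}
\end{equation}
where $\vx(t)\in\C^M$ has average power at most $\rho$. The entries of $\mH_k(t)\in\C^{N\times M}$ and of the noise are $\mathcal{CN}(0,1)$ and independent across antennas, users and time. In slot $t$ the transmitter knows all channel matrices of the earlier slots. The users know all channel matrices when they decode.

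Each user has an independent private message, of rate $R_k(\rho)$. The region $\cD$ is the closure of the set of achievable tuples $d_k=\lim_{\rho\to\infty}R_k(\rho)/\log\rho$, and $d_{\mathrm{sum}}$ is the maximum of $\sum_kd_k$ over $\cD$. We use the following published outer bound.

\begin{theorem}[\cite{MAT} for $N=1$, \cite{VV} in general]
\label{th:outer}
Every point of $\cD$ satisfies, for every permutation $\pi$ of $[K]$,
\begin{equation}
\sum_{k=1}^K\frac{d_{\pi(k)}}{\min\{M,kN\}}\leq1.
\label{eq:outer}
\end{equation}
\end{theorem}

Averaging over $\pi$ gives $d_{\mathrm{sum}}\leq K/\tau_K$, where
\begin{equation}
\tau_s\triangleq\sum_{k=1}^s\frac1{\min\{M,kN\}}.
\end{equation}

In a \emph{linear scheme} of length $n$, user $k$ has $L_k$ data symbols. Each entry of $\vx(t)$ is a linear form in the data symbols, with coefficients that are measurable functions of the earlier channel matrices. A user \emph{knows} a form if it is a linear combination of that user's noiseless observations. The scheme is \emph{decodable} for a channel realization if every user knows its own data symbols after slot $n$. The next standard fact lets us drop the noise from here on.

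\begin{lemma}
\label{lem:noise}
If a linear scheme is decodable almost surely, then $(L_1/n,\ldots,L_K/n)\in\cD$.
\end{lemma}

\begin{IEEEproof}
Use independent $\mathcal{CN}(0,\rho)$ data symbols, and scale the precoding matrix of each slot to Frobenius norm at most one. This meets the power constraint and preserves decodability. A linear map gives user $k$ its own symbols plus Gaussian noise, whose covariance $\mathbf\Sigma_k$ is almost surely finite and does not depend on $\rho$. Coding over independent repetitions achieves the rate $\frac{L_k}{n}\mathbb E\log(1+\rho/\|\mathbf\Sigma_k\|)$. Divide by $\log\rho$ and apply Fatou's lemma.
\end{IEEEproof}

When a slot uses only $m\leq M$ transmit antennas, $\mH_k$ and $\vh_a$ denote the channels from those antennas. Any $m$ of the rows $\vh_a\in\C^{1\times m}$ are then linearly independent almost surely.

\section{Achievable Degrees of Freedom}
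\label{sec:ach}

We start with three users, where the scheme can be written out in full. We then isolate its three operations and assemble them for any number of users.

\subsection{Transmission to Three Users}

\begin{theorem}
\label{th:three}
For $K=3$ and $2N\leq M\leq3N$, the channel~\eqref{eq:model} has
\begin{equation}
d_{\mathrm{sum}}=\frac{6MN}{3M+2N}.
\label{eq:three}
\end{equation}
\end{theorem}

\begin{IEEEproof}
The right side equals $3/\tau_3$, so only achievability is needed.
\begin{enumerate}
\item The transmitter sends $\vx=\vu_1+\vu_2+\vu_3$, where $\vu_k$ holds $M$ data symbols of user $k$. Select $M$ of the $3N$ receive antennas. For a selected antenna $a$, belonging to user $i$ and observing $y_a=\vh_a\vx$, define
\begin{equation}
z_i=\vh_a\vu_i-y_a,\qquad z_k=\vh_a\vu_k\quad(k\neq i).
\end{equation}
Then $z_1+z_2+z_3=0$. If user $k$ learns its entry of each of these $M$ triples, it knows $\vh_a\vu_k$ for $M$ antennas and decodes $\vu_k$.

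\item Collect $4N$ triples from repetitions of the first step. Stack them into vectors of length $2N$ satisfying $\va_1+\vb_1+\vc_1=\va_2+\vb_2+\vc_2=\mathbf 0$, where users 1, 2 and 3 want the vectors $\va$, $\vb$ and $\vc$, respectively. In one slot, send from $2N$ antennas
\begin{equation}
\vx=\va_1+\vb_2=(\va_1-\va_2)-\vc_2=(\vb_2-\vb_1)-\vc_1 .
\label{eq:threeways}
\end{equation}
Thus each pair of users $\{k,l\}$ has its own decomposition $\vx=\vv_k+\vv_l$. Suppose both members of the pair are given the $2N$ forms $\mH_l\vv_k$ and $\mH_k\vv_l$. User $k$ then has $\mH_k\vv_k=\vy_k-\mH_k\vv_l$ and $\mH_l\vv_k$, and solves for $\vv_k$. Likewise user $l$ solves for $\vv_l$. Over the three pairs, user 1 obtains $\va_1$ and $\va_1-\va_2$, user 2 obtains $\vb_2$ and $\vb_2-\vb_1$, and user 3 obtains $\vc_2$ and $\vc_1$. All $4N$ triples are then delivered.

\item It remains to give $2N$ common forms to each pair, which is done as in~\cite{MAT}. The forms of each pair are sent in one slot from $2N$ antennas. Let $\vw_i$ be the observation of the user $i$ outside the pair. Each member of the pair can decode once it has $\vw_i$. Two more slots carry $\vw_1+\vw_2+\vw_3$ and $\vw_1+2\vw_2+3\vw_3$ from $N$ antennas. Every user knows one of the three vectors and solves for the other two.
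\end{enumerate}
Steps 2 and 3 spend six slots on $4N$ triples. Hence $3M$ data symbols take $1+6M/(4N)$ slots on average, which gives~\eqref{eq:three}.
\end{IEEEproof}

\subsection{Symbols with Several Decompositions}

We now generalize the triples of Step 1 and the signal~\eqref{eq:threeways}. Let $J\subseteq[K]$.
\begin{itemize}
\item A \emph{zero-sum tuple} on $J$ is a family of forms $(z_k)_{k\in J}$ with $\sum_{k\in J}z_k=0$. It is \emph{delivered} when each $k\in J$ knows $z_k$. If $|J|=1$ there is nothing to deliver.
\item An \emph{$(r,J)$-symbol} is a form $s$, called its \emph{value}, together with forms $s_{G,k}$, called its \emph{shares}, such that
\begin{equation}
s=\sum_{k\in G}s_{G,k}\qquad\text{for every }G\subseteq J\text{ with }|G|=r.
\end{equation}
It is \emph{delivered} when each $k\in J$ knows $s_{G,k}$ for all such $G$ containing $k$. It is \emph{overheard} by a user $i\notin J$ if $i$ knows its value.
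\end{itemize}
No independence among these forms is assumed. A linear combination of $(r,J)$-symbols, taken share by share, is again an $(r,J)$-symbol.

\begin{lemma}[Forming]
\label{lem:form}
Let $|J|=r+1$. From $r$ zero-sum tuples on $J$, the transmitter can form one $(r,J)$-symbol whose delivery delivers all of them.
\end{lemma}

\begin{IEEEproof}
Let $\vz_k$ be the vector of the $r$ forms wanted by user $k$, so that $\sum_{k\in J}\vz_k=\mathbf 0$. Fix affinely independent row vectors $\vp_k\in\C^{1\times r}$, $k\in J$. Define
\begin{equation}
s=\sum_{k\in J}\vp_k\vz_k,\qquad s_{J\setminus\{l\},k}=(\vp_k-\vp_l)\vz_k\quad(k\neq l).
\end{equation}
The shares of the group $J\setminus\{l\}$ add up to $s-\vp_l\sum_{k\in J}\vz_k=s$. For fixed $k$, the $r$ rows $\vp_k-\vp_l$ are linearly independent, so the shares of user $k$ determine $\vz_k$.
\end{IEEEproof}

\begin{lemma}[Sending]
\label{lem:send}
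Let $|J|=j\geq r$ and $m\leq\min\{M,(K-j+r)N\}$. One slot reduces the delivery of $m$ $(r,J)$-symbols, almost surely, to the delivery of
\begin{itemize}
\item $\min\{m,rN\}$ zero-sum tuples on each $r$-subset of $J$, and
\item one $(r,J)$-symbol for each antenna in a set $F$, overheard by the owner of that antenna.
\end{itemize}
Here $F$ is any prescribed set of $(m-rN)^+$ antennas of users outside $J$.
\end{lemma}

\begin{IEEEproof}
Such sets $F$ exist because $m-rN\leq(K-j)N$. Send the vector $\vx$ of the $m$ values from $m$ antennas. For each group $G$ we have $\vx=\sum_{k\in G}\vu_{G,k}$, where $\vu_{G,k}$ is the vector of shares. Every receive antenna $a$ therefore observes
\begin{equation}
y_a=\sum_{k\in G}\vh_a\vu_{G,k}\qquad\text{for all }G\text{ simultaneously}.
\label{eq:obs}
\end{equation}
For each $G$, select a set $F_G$ of $\min\{m,rN\}$ antennas of users in $G$. For $a\in F_G$ owned by user $i$, put $z_i=\vh_a\vu_{G,i}-y_a$, and $z_k=\vh_a\vu_{G,k}$ for $k\in G\setminus\{i\}$. By~\eqref{eq:obs} this is a zero-sum tuple on $G$. For $a\in F$, \eqref{eq:obs} says that $y_a$, with the shares $\vh_a\vu_{G,k}$, is an $(r,J)$-symbol. The owner of $a$ knows its value.

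Once all of these are delivered, user $k\in G$ knows $\vh_a\vu_{G,k}$ for the $m$ distinct antennas $a\in F_G\cup F$. It solves for $\vu_{G,k}$.
\end{IEEEproof}

\begin{lemma}[Merging]
\label{lem:merge}
Let $|J|=j+1$ with $j\geq r$. For each $i\in J$, let $s^i$ be an $(r,J\setminus\{i\})$-symbol overheard by $i$. The transmitter can form $j+1-r$ $(r,J)$-symbols whose delivery delivers all $j+1$ symbols $s^i$.
\end{lemma}

\begin{IEEEproof}
Extend $s^i$ to an $(r,J)$-symbol: in a group $G$ containing $i$, the share of $i$ is the value $s^i$ and the other shares are zero. Form the combinations
\begin{equation}
\sum_{i\in J}i^{\,\ell}\,s^i,\qquad \ell=0,\ldots,j-r,
\end{equation}
and suppose they are delivered. Fix $G$ and $k\in G$. User $k$ then knows $\sum_{i\in J}i^{\,\ell}s^i_{G,k}$ for each $\ell$. It also knows the $r$ shares $s^i_{G,k}$ with $i\in G$, since each is either zero or the value that $k$ overheard. The other $j+1-r$ shares, which are the ones it wants, satisfy an invertible Vandermonde system.
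\end{IEEEproof}

\subsection{Transmission to an Arbitrary Number of Users}

For $1\leq r\leq j\leq K$, let $m_{r,j}=\min\{M,(K-j+r)N\}$. Define $b_{r,j}$ by backward recursion in $j$:
\begin{equation}
m_{r,j}\,b_{r,j}=1+(m_{r,j}-rN)^+\,\frac{j+1-r}{j+1}\,b_{r,j+1}.
\label{eq:b}
\end{equation}
For $j=K$ the last term is absent, because $m_{r,K}\leq rN$.

\begin{theorem}
\label{th:inner}
For all $M$, $N$ and $K$, the channel~\eqref{eq:model} achieves $d_1=\cdots=d_K=1/\theta$, where
\begin{equation}
\theta=\frac1{\min\{M,KN\}}+K\sum_{r=1}^{K-1}\frac{b_{r,r+1}}{r(r+1)}.
\label{eq:theta}
\end{equation}
\end{theorem}

\begin{IEEEproof}
Give each user $L$ data symbols. Taking one symbol from each user as the shares, and their sum as the value, turns the data into $L$ $(K,[K])$-symbols. The scheme consists of phases indexed by pairs $(r,j)$. Phase $(r,j)$ applies Lemma~\ref{lem:send}, with $m=m_{r,j}$, to all pending $(r,J)$-symbols with $|J|=j$.

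Phase $(K,K)$ comes first and produces zero-sum tuples on $[K]$. Then, for $r=K-1,K-2,\ldots,1$ in this order, the transmitter does the following.
\begin{enumerate}
\item It applies Lemma~\ref{lem:form} to all zero-sum tuples on sets of size $r+1$. The result is the input of phase $(r,r+1)$.
\item It runs phases $(r,r+1),\ldots,(r,K)$. For $j<K$, the overheard symbols from phase $(r,j)$ are merged by Lemma~\ref{lem:merge} to give the input of phase $(r,j+1)$.
\item It keeps the zero-sum tuples produced by these phases, which are on sets of size $r$, for the next value of $r$.
\end{enumerate}
In each phase and for each $J$, all admissible sets $F$ are used equally often. By induction, all sets $J$ of a given size then carry the same number of objects, and each outside user overhears the same number. Thus the overheard symbols split into complete families for Lemma~\ref{lem:merge}. All counts are fixed rational multiples of $L$, so a suitable $L$ meets every divisibility requirement.

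Every transmitted form depends only on channels of earlier phases. Nothing is pending after phase $(1,K)$. The three lemmas, applied in reverse order of the phases, show that the scheme is decodable almost surely.

We now count slots. Let $\sigma_{r,j}$ be the number of slots spent per symbol entering phase $(r,j)$, including those spent on everything it generates. Let $\gamma_r$ be the corresponding number per zero-sum tuple on $r$ users. Then $\gamma_1=0$, and the lemmas give, with $m=m_{r,j}$,
\begin{align}
r\gamma_{r+1}&=\sigma_{r,r+1},\label{eq:gamma}\\
m\sigma_{r,j}&=1+\binom jr\min\{m,rN\}\,\gamma_r+(m-rN)^+\frac{j+1-r}{j+1}\,\sigma_{r,j+1}.\label{eq:sigma}
\end{align}
We have $\frac{j+1-r}{j+1}\binom{j+1}r=\binom jr$ and $\min\{m,rN\}+(m-rN)^+=m$. Backward induction in $j$, using~\eqref{eq:b} and~\eqref{eq:sigma}, therefore gives
\begin{equation}
\sigma_{r,j}=\binom jr\gamma_r+b_{r,j}.
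\end{equation}
Substitution in~\eqref{eq:gamma} yields
\begin{equation}
\frac{\gamma_{r+1}}{r+1}=\frac{\gamma_r}{r}+\frac{b_{r,r+1}}{r(r+1)}.
\end{equation}
The length of the scheme is $L\sigma_{K,K}=L(\gamma_K+b_{K,K})=L\theta$, and Lemma~\ref{lem:noise} finishes the proof.
\end{IEEEproof}

\begin{remark}
For $N=1$, $M=3$ and $K=4$, one can take $L=18$. Table~\ref{tab:phases} lists the phases. They deliver $72$ data symbols in $39$ slots, which is $24/13$ degrees of freedom.
\end{remark}

\begin{table}
\caption{The scheme for three transmit antennas and four single-antenna users}
\label{tab:phases}
\centering
\begin{tabular}{lccccccc}
\hline
phase $(r,j)$ & $(4,4)$ & $(3,4)$ & $(2,3)$ & $(2,4)$ & $(1,2)$ & $(1,3)$ & $(1,4)$\\
\hline
symbols sent & 18 & 6 & 12 & 2 & 36 & 16 & 6\\
antennas used & 3 & 3 & 3 & 2 & 3 & 2 & 1\\
slots & 6 & 2 & 4 & 1 & 12 & 8 & 6\\
zero-sum tuples left to deliver & 18 & 24 & 24 & 12 & 0 & 0 & 0\\
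overheard symbols & 0 & 0 & 4 & 0 & 24 & 8 & 0\\
\hline
\end{tabular}
\end{table}

\section{Degrees of Freedom Region}
\label{sec:region}

No phase after the first uses more than $(K-1)N$ transmit antennas. We now show that the scheme is optimal once that many are available.

\begin{theorem}
\label{th:region}
Suppose $M\geq(K-1)N$ or $K\leq3$. Then the degrees of freedom region of the channel~\eqref{eq:model} is the set of nonnegative tuples satisfying~\eqref{eq:outer} for all $\pi$, and $d_{\mathrm{sum}}=K/\tau_K$. In particular, for $(K-1)N\leq M\leq KN$,
\begin{equation}
d_{\mathrm{sum}}=\frac{KN}{1+\frac12+\cdots+\frac1{K-1}+\frac NM}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
The converse is Theorem~\ref{th:outer}. We first show that $\theta=\tau_K$, and then obtain the region by time sharing.

Let $M\geq(K-1)N$. For $j>r$ we have $m_{r,j}=(K-j+r)N$, and~\eqref{eq:b} becomes
\begin{equation}
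(K-j+r)\,Nb_{r,j}-(K-j)\frac{j+1-r}{j+1}\,Nb_{r,j+1}=1.
\label{eq:b2}
\end{equation}
The probability that $k$ is the $r$th smallest element of a uniformly random $j$-subset of $[K]$ is
\begin{equation}
p_{r,j}(k)=\binom{k-1}{r-1}\binom{K-k}{j-r}\Big/\binom Kj .
\end{equation}
For $j<K$, cancelling factorials gives
\begin{equation}
(K-j)\frac{j+1-r}{j+1}\,p_{r,j+1}(k)=(K-j+r-k)\,p_{r,j}(k).
\label{eq:pid}
\end{equation}
We claim that
\begin{equation}
Nb_{r,j}=\sum_{k=1}^K\frac{p_{r,j}(k)}{k}.
\label{eq:bsol}
\end{equation}
For $j=K$ both sides equal $1/r$. For $j<K$, substitute~\eqref{eq:bsol} into the left side of~\eqref{eq:b2}. By~\eqref{eq:pid} the result is $\sum_kp_{r,j}(k)=1$. Since the recursion has a unique solution, the claim follows.

Next fix $k$, and put $\alpha_i=\binom{k-1}i/\binom{K-1}i$ for $0\leq i\leq K-1$. We have $\alpha_r=\alpha_{r-1}\frac{k-r}{K-r}$ and $r(r+1)\binom K{r+1}=K(K-r)\binom{K-1}{r-1}$. Hence
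\begin{equation}
\frac{K\,p_{r,r+1}(k)}{r(r+1)}=\alpha_{r-1}\frac{K-k}{K-r}=\alpha_{r-1}-\alpha_r .
\end{equation}
The sum over $r=1,\ldots,K-1$ telescopes to $1-\alpha_{K-1}$, which is $1$ for $k<K$ and $0$ for $k=K$. By~\eqref{eq:theta} and~\eqref{eq:bsol},
\begin{equation}
\theta=\frac1{\min\{M,KN\}}+\sum_{k=1}^{K-1}\frac1{kN}=\tau_K .
\end{equation}

The remaining cases with $K\leq3$ are known~\cite{VV,AGK_BC}, and we include them for completeness. If $M\leq N$, all $b_{r,j}$ equal $1/M$, so $\theta=K/M=\tau_K$. If $K=3$ and $N<M<2N$, then $b_{1,2}=\frac{2M+N}{3MN}$ and $b_{2,3}=\frac1M$, so $\theta=\frac1N+\frac2M=\tau_3$.

Finally, take a nonnegative tuple satisfying~\eqref{eq:outer}. Relabel the users so that $d_1\geq\cdots\geq d_K$, and set $d_{K+1}=0$. The channel consisting of users $1,\ldots,s$ also satisfies the hypothesis of the theorem, so it can give each of them $1/\tau_s$ degrees of freedom. Use it for a fraction $(d_s-d_{s+1})\tau_s$ of the time. User $k$ receives $\sum_{s\geq k}(d_s-d_{s+1})=d_k$, and the fractions add up to $\sum_kd_k/\min\{M,kN\}\leq1$.
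\end{IEEEproof}

\begin{remark}
Table~\ref{tab:compare} compares Theorem~\ref{th:inner} with the general scheme of~\cite{MAT}, whose sum degrees of freedom are $1/b_{1,1}$ in our notation. The last row lies outside the range of Theorem~\ref{th:region}.
\end{remark}

\begin{table}
\caption{Sum degrees of freedom with single-antenna users}
\label{tab:compare}
\centering
\begin{tabular}{cccc}
\hline
$(M,K)$ & general scheme of~\cite{MAT} & Theorem~\ref{th:inner} & outer bound\\
\hline
$(3,4)$ & $54/31\approx1.742$ & $24/13\approx1.846$ & $24/13$\\
$(4,5)$ & $320/157\approx2.038$ & $15/7\approx2.143$ & $15/7$\\
$(3,5)$ & $405/227\approx1.784$ & $360/187\approx1.925$ & $2$\\
\hline
\end{tabular}
\end{table}

\section{Outer Bound for Linear Schemes with Fewer Antennas}
\label{sec:linear}

One may ask whether a better construction would extend Theorem~\ref{th:region} to smaller $M$. For single-antenna users, no linear construction does, whatever its length.

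\begin{theorem}
\label{th:linear}
Let $N=1$ and $2\leq M\leq K-2$. Every linear scheme for the channel~\eqref{eq:model} that is decodable with positive probability satisfies
\begin{equation}
\frac1n\sum_{k=1}^KL_k\leq\frac{K}{\tau_K+10^{-4}M^{-3}}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
The proof is given in Appendix~\ref{app:linear}.
\end{IEEEproof}

\begin{remark}
For $M=1$, time division meets the outer bound. Together with Theorems~\ref{th:region} and~\ref{th:linear}, this shows that for single-antenna users, linear schemes attain $K/\tau_K$ if and only if $M=1$ or $M\geq K-1$. The constant in Theorem~\ref{th:linear} has not been optimized, and the theorem makes no claim about nonlinear codes.
\end{remark}

\section{Conclusion}

The broadcast channel with delayed CSIT was investigated when receive antennas outnumber transmit antennas. Its degrees of freedom region was found for any number of users when $M\geq(K-1)N$, which also completes the three-user channel with identical receivers. The gain comes from symbols that every group of receivers decomposes in its own way, so that each observation is used by all groups containing its receiver.

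For single-antenna users and $2\leq M\leq K-2$, linear schemes cannot approach the physically degraded outer bound. A characterization in that range therefore needs either a stronger converse or nonlinear codes.

\appendices
\section{Proof of Theorem~\ref{th:linear}}
\label{app:linear}

The proof compares four enhanced receivers. If a scheme is close to the outer bound, almost every slot is either new to all four or already known to at least three of them. Slots of the first kind create almost no additional knowledge common to three receivers. Slots of the second kind are then rare, and little data can be delivered. Classifying slots by whether the transmit signal is already known follows~\cite{LAS}.

Concatenating the $K!$ versions of a scheme obtained by relabeling the users preserves $\frac1n\sum_kL_k$, and preserves decodability with positive probability. We may thus assume $L_k=L$ for all $k$. Put $\Delta=n-L\tau_K$. It suffices to prove
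\begin{equation}
L\leq10^4M^3\Delta .
\label{eq:goal}
\end{equation}

Let $\cW$ be the $KL$-dimensional space of linear forms in the data. For $T\subseteq[K]$, let $\cW_T$ be spanned by the data symbols of the users in $T$. Let $\cY_T(t)$ be spanned by their observations $y_k(t')=\vh_k(t')\vx(t')$, $t'\leq t$, and put $\cA_T(t)=\cW_T+\cY_T(t)$. Let $\cX(t)$ be spanned by the entries of $\vx(1),\ldots,\vx(t)$. We write $\vx(t)\subseteq\cV$ if all entries of $\vx(t)$ lie in $\cV$, and $T+l$ for $T\cup\{l\}$. Elements of $\C^M$ are rows in this appendix.

Two facts hold almost surely. First, suppose $\cV$ is determined by the channels before slot $t$, and the entries of $\vx(t)$ have rank $q$ modulo $\cV$. Then the forms $y_k(t)$, $k\in T$, have rank $\min\{|T|,q\}$ modulo $\cV$. Second, any $M$ of the rows $\vh_k(t)$ are independent, so $\cY_T(t)=\cX(t)$ when $|T|=M$. We work with a decodable realization for which these facts, and the almost sure statement in Step 4, hold in the finitely many instances used. Decodability implies $\cX(n)=\cW$.

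\emph{Step 1: Slack in the outer bound.}
Put $g(\emptyset)=n$, and $g(T)=(\dim\cA_T(n)-|T|L)/|T|$ for $1\leq|T|\leq M$. For $|T|=M$ we have $g(T)=(K-M)L/M$. For $|T|<M$ and $l\notin T$, define
\begin{equation}
\delta(T,l)=g(T)-g(T+l)-\frac L{|T|+1}.
\end{equation}
Along any chain from $\emptyset$ to a set of size $M$, these quantities add up to $\Delta$.

Let $q(t)$ and $q'(t)\leq q(t)$ be the ranks of $\vx(t)$ modulo $\cA_T(t-1)$ and modulo $\cW_T+\cY_{T+l}(t-1)$, respectively. Decodability gives $\cA_{T+l}(n)=\cW_T+\cY_{T+l}(n)$. Summing increments of dimension, we obtain
\begin{equation}
\delta(T,l)=\sum_{t=1}^n\Big(\min\Big\{1,\frac{q(t)}{|T|}\Big\}-\min\Big\{1,\frac{q'(t)}{|T|+1}\Big\}\Big),
\end{equation}
where the first minimum is read as $1$ if $T=\emptyset$. Each summand is nonnegative, so $0\leq\delta(T,l)\leq\Delta$. A summand is at least $1/M^2$ unless $q(t)=0$ or $q'(t)>|T|$. Hence all but at most $M^2\Delta$ slots satisfy
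\begin{equation}
\begin{gathered}
\vx(t)\subseteq\cA_T(t-1),\quad\text{or}\\
(y_k(t))_{k\in T+l}\text{ are independent modulo }\cW_T+\cY_{T+l}(t-1).
\end{gathered}
\label{eq:alt}
\end{equation}

Since $K\geq M+2$, we can fix a set $S$ of $M-2$ users disjoint from $\{1,2,3,4\}$. For $j\in\{1,2,3,4\}$ put $\cB_j(t)=\cA_{S+j}(t)$. Apply~\eqref{eq:alt} to $(T,l)=(S,1)$, and to each $T=S+j$ with one choice of $l$. Call a slot \emph{irregular} if it fails one of these five conditions. The number $e_0$ of irregular slots is at most $5M^2\Delta$. For each $j$, a regular slot $t$ is of exactly one of two kinds:
\begin{itemize}
\item \emph{old for $j$}: $\vx(t)\subseteq\cB_j(t-1)$;
\item \emph{new for $j$}: the $M$ entries of $\vx(t)$ are independent modulo $\cW_{S+j}+\cX(t-1)$.
\end{itemize}

\emph{Step 2: Relations among the transmit signals.}
Let $E_0(t)$ and $E_j(t)$ be the spans of the rows $\vh_k(t)$ with $k\in S$ and $k\in S+j$, respectively. For distinct $j,k\in\{1,2,3,4\}$,
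\begin{equation}
E_j(t)\cap E_k(t)=E_0(t),\qquad E_j(t)+E_k(t)=\C^M .
\label{eq:E}
\end{equation}
Let $\cR$ be the space of sequences $(\va(t))_{t=1}^n$ with $\sum_t\va(t)\vx(t)\in\cW_S$. Let $\Theta$ be the set of regular slots that are new for at least two of the four users. Consider the natural map
\begin{equation}
\varphi:\cR\to\bigoplus_{t\in\Theta}\C^M/E_0(t).
\end{equation}
We claim that
\begin{equation}
\operatorname{rank}\varphi\leq c\triangleq4(e_0+M\Delta)\leq22M^2\Delta .
\label{eq:phi}
\end{equation}

Fix $j$, and let $\nu_j$ be the number of regular slots new for $j$. Each of them contributes one to $g(S+j)$, so $g(S+j)\geq\nu_j$. Also $g(S+j)=(K-M+1)L/M+\delta(S+j,l)$. Therefore
\begin{align}
\dim\big(\cW/\cB_j(n)\big)&=(K-M+1)L-(M-1)g(S+j)\nonumber\\
&=g(S+j)-M\delta(S+j,l)\geq\nu_j-M\Delta .
\end{align}
The map $(\va(t))_t\mapsto\sum_t\va(t)\vx(t)$ from $\bigoplus_t\C^M/E_j(t)$ to $\cW/\cB_j(n)$ is onto, and it vanishes on the slots old for $j$. Restrict it to the other $\nu_j+e_0$ slots. Each summand has dimension one, so the kernel of the restriction has dimension at most $e_0+M\Delta$. Every element of $\cR$ projects into this kernel.

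Consequently, on a subspace of $\cR$ of codimension at most $e_0+M\Delta$, we have $\va(t)\in E_j(t)$ in all regular slots new for $j$. By~\eqref{eq:E}, $\varphi$ vanishes on the intersection of these four subspaces. This proves~\eqref{eq:phi}.

\emph{Step 3: Two rare kinds of slots.}
First, at most $4c$ slots of $\Theta$ are old for some user. Indeed, let $t\in\Theta$ be old for $i$, and take $\vv\notin E_i(t)$. Then $\vv\vx(t)\in\cB_i(n)=\cW_S+\cY_{S+i}(n)$. This gives an element of $\cR$ with $\va(t)\notin E_i(t)$, and $\va(t')\in E_i(t')$ for all $t'\neq t$. For fixed $i$ and different $t$, these elements have independent images under $\varphi$. By~\eqref{eq:phi} there are at most $c$ of them for each $i$.

Second, let
\begin{equation}
\cZ=\sum_{1\leq j<k\leq4}\cB_j(n)\cap\cB_k(n).
\end{equation}
Call $t\in\Theta$ \emph{exposed} if $\vv\vx(t)\in\cZ$ for some $\vv\notin E_0(t)$. We show that at most $7c$ slots are exposed. Let $\cV$ be spanned by $\cA_S(n)$ and the entries of all $\vx(t)$ with $t\notin\Theta$. Any $z\in\cB_j(n)\cap\cB_k(n)$ can be written, modulo $\cW_S$, as
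\begin{equation}
z\equiv\sum_t\va(t)\vx(t)\equiv\sum_t\va'(t)\vx(t),\qquad\va(t)\in E_j(t),\quad\va'(t)\in E_k(t),
\end{equation}
with $\va$ and $\va'$ depending linearly on $z$. Then $\va-\va'\in\cR$. If $\varphi(\va-\va')=0$, then~\eqref{eq:E} gives $\va(t)\in E_0(t)$ on $\Theta$, so $z\in\cV$. Summing over the six pairs, $\dim((\cZ+\cV)/\cV)\leq6c$.

The natural map $\bigoplus_{t\in\Theta}\C^M/E_0(t)\to\cW/\cV$ has kernel $\varphi(\cR)$. Hence the preimage of $(\cZ+\cV)/\cV$ has dimension at most $7c$. Distinct exposed slots give independent vectors in this preimage, which proves the bound.

Call a slot \emph{exceptional} if it is irregular or of one of these two kinds. The number of exceptional slots is
\begin{equation}
e\leq e_0+11c\leq247M^2\Delta .
\label{eq:e}
\end{equation}
The other slots fall into the following classes: $O$, new for all four users; $P_j$, new for user $j$ only, for $j=1,\ldots,4$; and $P_0$, old for all four.

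\emph{Step 4: Knowledge common to three receivers.}
Let $\cI(t)=\cB_1(t)\cap\cB_2(t)\cap\cB_3(t)$, so that $\cI(0)=\cW_S$. We claim that
\begin{equation}
\dim\cI(t)-\dim\cI(t-1)\leq M-2\qquad\text{for }t\in O.
\label{eq:key}
\end{equation}
For any $t$, let $\Lambda_t$ be the set of triples $(\va_1,\va_2,\va_3)$ of rows for which some $z\in\cW$ satisfies
\begin{equation}
z-\va_j\vx(t)\in\cB_j(t-1),\qquad j=1,2,3.
\label{eq:Lambda}
\end{equation}
The set $\Lambda_t$ depends only on the channels before slot $t$. Condition on those channels.

Suppose $\Lambda_t$ contains a triple whose rows are not all equal. Fix one, together with its $z$, and label it so that $\va_1\neq\va_3$. By~\eqref{eq:E}, for $k=2,3$ there is a row $\vc_k$ with
\begin{equation}
\va_1+\vc_k\in E_1(t),\qquad\va_k+\vc_k\in E_k(t),
\end{equation}
and $\vc_2$ can be chosen without reference to $\vh_3(t)$. Then $z+\vc_k\vx(t)\in\cB_1(t)\cap\cB_k(t)$ for $k=2,3$. Subtracting gives $(\vc_2-\vc_3)\vx(t)\in\cZ$.

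Almost surely, the fixed nonzero row $\va_3-\va_1$ lies outside the random hyperplane $E_1(t)$. Then $\va_3+\vc_2\notin E_1(t)$, and so $\va_3+\vc_2\notin E_0(t)$. The row $\vh_3(t)$ is independent of this row and of $E_0(t)$, so almost surely $\va_3+\vc_2\notin E_3(t)$. Since $\va_3+\vc_3\in E_3(t)$, we get $\vc_2-\vc_3\notin E_0(t)$. Thus the slot is exposed if it belongs to $\Theta$, and in either case $t\notin O$.

For $t\in O$, every triple in $\Lambda_t$ therefore has equal rows. Any $z\in\cI(t)$ satisfies~\eqref{eq:Lambda} with some $\va_j\in E_j(t)$. These rows must equal a single row $\va\in E_0(t)$, and then $z-\va\vx(t)\in\cI(t-1)$. As $\dim E_0(t)=M-2$, this proves~\eqref{eq:key}.

\emph{Step 5: Counting.}
In any slot, $\dim\cI$ grows by at most the total growth of $\cB_1$, $\cB_2$ and $\cB_3$. Each $\cB_j$ grows by at most $M-1$, and does not grow in a slot old for $j$. With~\eqref{eq:key}, this gives
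\begin{equation}
\dim\big(\cI(n)/\cW_S\big)\leq(M-2)|O|+(M-1)\big(|P_1|+|P_2|+|P_3|+3e\big).
\label{eq:up}
\end{equation}
On the other hand, $\cI(n)$ contains
\begin{itemize}
\item the forms $y_k(t)$, $k\in S$, for $t\in O$;
\item the forms $y_k(t)$, $k\in S+j$, for $t\in P_j$ and $j=1,2,3$;
\item the $M$ entries of $\vx(t)$ for $t\in P_4$.
\end{itemize}
Each of these slots is new for some user, so all listed forms are independent modulo $\cW_S$. Comparison with~\eqref{eq:up} gives $|P_4|\leq3e$. The exceptional set does not depend on which three users were chosen in Step 4. The same argument for the other triples thus gives $|P_j|\leq3e$ for $j=1,\ldots,4$.

Let $Q$ be the set of slots in $P_0$ with $\vx(t)\not\subseteq\cA_S(t-1)$. The space $\cI(n)$ contains $y_k(t)$ for $k\in S$, $t\in O$, and for $k\in S+1$, $t\in Q$. These forms are independent modulo $\cW_S$, by~\eqref{eq:alt} for $(S,1)$. Comparison with~\eqref{eq:up} now gives $|Q|\leq12e$.

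Finally, compare $\cW_S+\cY_{S+1}(t)$ with $\cB_1(t)$. The first space is smaller by $L$ dimensions at $t=0$, and by decodability the two coincide at $t=n$. In the slots of $O\cup P_1$ both grow by $M-1$. In the slots of $P_0\setminus Q$ neither grows. In every other slot the difference shrinks by at most $M-1$. Hence, using~\eqref{eq:e},
\begin{equation}
L\leq(M-1)\big(|P_2|+|P_3|+|P_4|+|Q|+e\big)\leq22(M-1)e\leq10^4M^3\Delta .
\end{equation}
This is~\eqref{eq:goal}, and Theorem~\ref{th:linear} follows.

\end{document}
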